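# On hyperbolicity and well-posedness: the Euler equations with a degenerate pressure law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic Euler equations in any space dimension when the sound speed may vanish at positive densities, as it does for a Van der Waals fluid. The system is then quasilinear and only weakly hyperbolic. We prove that the condition $p'\ge0$ alone gives local well-posedness in every Gevrey class of order $s>1$ containing the pressure law $p$. If $p$ is analytic, or more generally if the variation of $\log(p'+\delta)$ is $O(\log(1/\delta))$, the problem is well posed in Sobolev spaces with a finite loss of derivatives. The logarithmic rate is optimal. For laws with an elliptic zone, we construct smooth solutions from data touching that zone, under a condition which is sharp in one dimension. The proofs rest on a bound for the number of oscillations of the density along causal curves.

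## 1 Introduction

We study the Cauchy problem for
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=0\tag{1.1}$$
on $\mathbb T^d$, $d\ge1$, with positive density. The acoustic eigenvalues are $u\cdot\xi\pm\sqrt{p'(\rho)}\,|\xi|$, so hyperbolicity means $p'\ge0$. Where $p'>0$ the system is symmetrizable and the classical theory applies [Kat, Maj]. Where $p'=0$, all $d+1$ eigenvalues coincide and the symbol has a Jordan block.

The standard example is the Van der Waals isotherm
$$p(\rho)=\frac{8\theta\rho}{3-\rho}-3\rho^2,\qquad 0<\rho<3.\tag{1.2}$$
At the critical temperature $\theta=1$, the function $p'$ is nonnegative with a double zero. For $0<\theta<1$ it has two simple zeros, which bound an elliptic zone.

We ask whether hyperbolicity alone is enough to solve (1.1).

### 1.1 Background: weakly hyperbolic equations

#### 1.1.1 Linear equations

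For $\partial_t^2v=a(t)\Delta v$ with $a\ge0$, Colombini, Jannelli and Spagnolo [CJS] used the energy $|\partial_t\hat v|^2+(a+\delta)|\xi|^2|\hat v|^2$. It grows at most by the factor
$$\exp\Big(\int_0^T\frac{|a'|}{a+\delta}\,dt+T\delta^{1/2}|\xi|\Big).\tag{1.3}$$
This gives well-posedness in every Gevrey class if $a$ is smooth, and in $C^\infty$ if $a$ is analytic. A smooth oscillating coefficient can destroy $C^\infty$ well-posedness [CS].

Coefficients depending also on $x$ have been treated in one space dimension [N1, N2, CN2] or under structural conditions [O, CN1].

#### 1.1.2 Quasilinear equations

The general theory of weakly hyperbolic systems [Br, Kaj, CNR] applies in Gevrey classes $G^s$ with $s$ below a threshold which is at most $2$.

Smooth solutions are known for special scalar equations. Manfrin [Man] treated equations $\partial_t^2v=a(v)\Delta v$. Dreher [D] treated $w_{tt}=a(w_x)w_{xx}$ for an even $a$ with a single zero of power type, which is a one-dimensional Lagrangian form of (1.1). Speck [S] followed a class of solutions of $\partial_t^2\Psi=(1+\Psi)^P\Delta\Psi$ up to their first degeneracy. Hu and Sugiyama [HS] exhibited a loss of regularity in one dimension and survey the subject.

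We know of no well-posedness result for (1.1) with general data beyond $s=2$ when $d\ge2$ and $p'$ vanishes at a positive density, apart from the pressureless case.

### 1.2 Background: loss of hyperbolicity

If $p'<0$ somewhere, (1.1) is unstable in the sense of Hadamard [Me, LNT, Mo1]. Instabilities also appear in transitions from hyperbolicity to ellipticity [LNT, Mo2].

Morisse [Mo3] studied the hyperbolic side of a transition. For a semilinear $2\times2$ model with a prescribed coefficient comparable to $t+|x-x_0|^2$, he obtained well-posedness in $G^s$ for $s<2$. He singled out the quasilinear case, and the Euler equations with Van der Waals laws in particular, as the main problem left open.

### 1.3 The present results

We show that hyperbolicity suffices for (1.1), in every dimension and with no structural condition on the data. The role of the integral in (1.3) is played by
$$\int\frac{|p''(\rho)|}{p'(\rho)+\delta}\,d\rho,$$
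which depends on the pressure law only.

The reason is nonlinear. Where the sound speed $c$ is small, the fluid is almost in free flight, and the specific volume of a freely moving particle is a polynomial of degree at most $d$ in time. Lemma 3.1 makes this precise: along any curve moving at speed $O(c)$ relative to the fluid, $\operatorname{div}u$ changes sign at most $d-1$ times in a short time interval, up to an error $c$. So the curve sweeps the graph of $p'$ essentially at most $d$ times.

We turn this fact into a weight for the energy of [CJS]. Weighted energies of this kind go back to [O, N1], and the use of the nonlinear equation to control the degenerate coefficient goes back to [Man, D].

## 2 Main assumptions and results

Let $p$ be smooth on an open interval $I\subset(0,\infty)$. Put $r=\log\rho$, $a(r)=p'(e^r)$, $U=(r,u)$ and $D_t=\partial_t+u\cdot\nabla$. Then (1.1) becomes
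$$D_tr+\operatorname{div}u=0,\qquad D_tu+a(r)\nabla r=0.\tag{2.1}$$
For a compact interval $K\subset\log I$, define
$$V(\delta)=\int_K\frac{|a'(r)|}{a(r)+\delta}\,dr .$$

**Assumption 2.1 (Hyperbolicity).** We have $p'\ge0$ on $I$.

**Assumption 2.2 (Logarithmic variation).** There are an integer $\nu\geq1$ and a constant $C$ such that $V(\delta)\le\nu\log(1/\delta)+C$ for $0<\delta\le1$.

Assumption 2.2 holds if $K$ is a union of $\nu$ intervals on which $a$ is monotone. It therefore covers all nondecreasing analytic laws, including (1.2) with $\theta=1$. It also allows zeros of infinite order and intervals of constant pressure.

**Theorem 1 (Sobolev well-posedness).** *Suppose Assumptions 2.1 and 2.2 hold. Set $\ell=2d\nu+3$ and $k_0=3\ell+d+3$. Let $K'$ be a compact interval in the interior of $K$, and let $M>0$. There is $T>0$ such that the following holds for all data with $\|U_0\|_{H^{k_0+\ell}}\le M$ and $r_0(\mathbb T^d)\subset K'$.*

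1. *System (2.1) has a unique solution $U\in L^\infty(0,T;H^{k_0})\cap C([0,T];H^{k_0-1})$ with $U(0)=U_0$.*
2. *For every $k\ge k_0$, $\ \|U(t)\|_{H^k}\le C_k\|U_0\|_{H^{k+\ell}}$. In particular, smooth data give smooth solutions.*
3. *Two such solutions satisfy $\|U(t)-\tilde U(t)\|_{L^2}\le C\|U_0-\tilde U_0\|_{H^\ell}$.*

*Moreover, a smooth solution on $[0,T^*)$, $T^*<\infty$, which is bounded in $C^{3\ell+1}$ and satisfies $r\in K'$ extends smoothly beyond $T^*$.*

Call (1.1) *well posed* if every smooth datum has a neighbourhood in some $H^k$ on which, for some $T>0$, there is a solution map into $C([0,T];C^1)$ that is Hölder continuous with exponent greater than $1/2$.

**Corollary 2.3.** *For a real analytic pressure law, (1.1) is well posed if and only if $p'\ge0$.*

Sufficiency follows from Theorem 1 by interpolation. Necessity is [LNT, Theorem 1.2], which excludes such a solution map near a smooth solution whose symbol has a non-real eigenvalue initially. One applies it to a constant state with $p'<0$.

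In Gevrey classes, Assumption 2.2 is not needed. Recall that $f\in G^s$ if $|\nabla^kf|\le A^{k+1}k!^s$ locally, for some $A$.

**Theorem 2 (Gevrey well-posedness).** *Let $1<s<\infty$, and let $p\in G^s(I)$ satisfy Assumption 2.1. For every $U_0\in G^s(\mathbb T^d)$ there are $T>0$ and a unique smooth solution of (2.1) on $[0,T]$ with datum $U_0$ which obeys $G^s$ bounds in $x$ uniformly in $t$.*

The rate in Assumption 2.2 cannot be improved.

**Theorem 3 (Sharpness).** *Let $d\geq1$, and let $\Omega(\delta)\to\infty$ as $\delta\to0$. There is a smooth law $p$ on $(0,\infty)$ with the following properties.*

1. *$p'>0$ except at $\rho=1$, and for each $K$ one has $V(\delta)\le\Omega(\delta)\log(1/\delta)$ for small $\delta$.*
2. *For some smooth datum, (1.1) has no $C^1$ solution in any neighbourhood of $(0,0)$ in $\{t\ge0\}$.*

The last result allows an elliptic zone, as in (1.2) with $\theta<1$. Let
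$$f^0(t,y)=p'\Big(\frac{\rho_0(y)}{\det(\mathrm{Id}+t\nabla u_0(y))}\Big)$$
be the squared sound speed predicted by free flight.

**Theorem 4 (Data touching the elliptic zone).** *Suppose that all zeros of $p'$ are simple. Let $U_0$ be smooth with $p'(\rho_0)\ge0$, and assume that for some $C,T_1>0$,*
$$\partial_tf^0\ge-Cf^0\quad\text{on }[0,T_1]\times\mathbb T^d.\tag{2.2}$$
*Then (1.1) has a unique smooth local solution, and $p'(\rho)\ge0$ on it for a short time.*

*If $d=1$, condition (2.2) is equivalent to*
$$p''(\rho_0)\,\partial_xu_0\le C\,p'(\rho_0)\quad\text{for some }C,\tag{2.3}$$
*and it is necessary for the existence of a smooth local solution with $p'(\rho)\ge0$.*

We add some remarks.

- In [LNT, Section 1.5], instability is proved in one dimension when $p''\partial_xu>0$ at a zero of $p'$. Condition (2.3) is the quantitative opposite of that hypothesis.
- For $d\ge2$ we claim only that (2.2) is sufficient.
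- We have not tried to minimize $\ell$ and $k_0$. Vacuum and variable entropy are not considered.

**Conventions.** We write $\nabla^kf$ for the tensor of all spatial derivatives of order $k$, with its Euclidean norm. The letter $a$ also denotes the function $a(r(t,x))$, and $h$ is a primitive of $a(\cdot)$.

Solutions will be built by replacing $a$ with $a+\varepsilon$, $0<\varepsilon\le1$. All constants below are uniform under this replacement.

We use two classical facts on symmetrizable systems [Kat, Maj]. Smooth data give a smooth solution, which persists as long as it is bounded in $C^1$ and $r$ stays in a compact subset of $\{a>0\}$. Such a solution is unique among $C^1$ solutions in its domains of determinacy.

## 3 Proof of the energy estimate

In this section $U\in C([0,T];C^2)$ solves (2.1), with
$$T\le1,\qquad r\in K,\qquad\|U(t)\|_{C^2}\le B.$$
We fix $\delta\in[0,1]$, allowing $\delta=0$ only if $a>0$ on $K$, and set
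$$c=(a+\delta)^{1/2}.$$
No constant depends on $\delta$.

### 3.1 The density along causal curves

**Lemma 3.1.** *Suppose Assumption 2.1 holds, and let $\kappa\ge1$. There is $T_0=T_0(B,\kappa)>0$ with the following property. Let $T\le T_0$, and let $\gamma$ be a Lipschitz curve with*
$$|\dot\gamma-u(t,\gamma)|\le\kappa\,c(t,\gamma).\tag{3.1}$$
*Then $[0,T]$ splits into at most $d$ intervals, on each of which there is a sign $\varsigma$ such that $\varsigma D_tr\ge-c$ along $\gamma$.*

*Proof.* A dot denotes differentiation along $\gamma$, so that $\dot f=D_tf+O(c|\nabla f|)$. By Glaeser's inequality (Lemma A.1), $|a'|\le Cc$ on $K$. Hence
$$\nabla^2h(r)=a\nabla^2r+a'\,\nabla r\otimes\nabla r=O(c).$$
The matrix $\mathsf M=\nabla u$ satisfies $D_t\mathsf M=-\mathsf M^2-\nabla^2h(r)$. Thus $\dot{\mathsf M}=-\mathsf M^2+O(c)$.

Along $\gamma$, define
$$q_0=c,\qquad q_j=(-1)^j(j-1)!\operatorname{tr}\mathsf M^j\quad(j\ge1).$$
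Then $q_1=D_tr$, and
$$\dot q_0=\frac{a'}{2c}\big(q_1+O(q_0)\big),\qquad\dot q_j=q_{j+1}+O(q_0)\quad(1\le j\le d).$$
By the Cayley–Hamilton theorem, $q_{d+1}$ is a linear combination of $q_1,\dots,q_d$ with bounded coefficients. So $q=(q_0,\dots,q_d)$ solves a linear system $\dot q=A(t)q$, where $A$ is measurable and
$$|A|\le C(B,\kappa),\qquad A_{ij}=0\ \ (j>i+1),\qquad A_{j,j+1}=1\ \ (1\le j<d).$$

We factor this system as in the theory of disconjugate equations [P]. Let $\mathsf Y$ be its fundamental matrix, with $\mathsf Y(0)=\mathrm{Id}$. For $T_0$ small, $\mathsf Y$ is close to the identity. Hence $\mathsf Y=\mathsf L\mathsf R$, with $\mathsf L$ lower triangular and $\mathsf R$ upper triangular with unit diagonal. Both factors are Lipschitz and close to the identity, and
$$\dot{\mathsf R}\mathsf R^{-1}=\mathsf L^{-1}A\mathsf L-\mathsf L^{-1}\dot{\mathsf L}.$$
The left side is strictly upper triangular, and the right side vanishes above the first superdiagonal. Only that superdiagonal survives. Therefore $z=\mathsf L^{-1}q=\mathsf Rq(0)$ satisfies
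$$\dot z_d=0,\qquad\dot z_j=\frac{\mathsf L_{j+1,j+1}}{\mathsf L_{jj}}\,z_{j+1}\quad(1\le j<d).$$

These coefficients are positive. If $z_j$ takes strictly alternating signs at $n+1$ points, then $z_{j+1}$ does so at $n$ points. Since $z_d$ is constant, $z_1$ changes sign at most $d-1$ times. Finally,
$$q_1=\mathsf L_{11}z_1+\frac{\mathsf L_{10}}{\mathsf L_{00}}\,c,$$
where $\mathsf L_{11}>0$ and $|\mathsf L_{10}/\mathsf L_{00}|\le1$. The lemma follows. ∎

### 3.2 The weight

A *weight for $c$* is a Lipschitz function $\phi\ge0$ on $[0,T]\times\mathbb T^d$ such that
$$D_t\phi\ge c|\nabla\phi|+\frac{(D_ta)_+}{c^2}\quad\text{a.e.}\tag{3.2}$$
Convex combinations of weights for $c$ are again weights for $c$.

**Lemma 3.2.** *Suppose Assumption 2.1 holds, and let $\kappa\ge1$. After decreasing $T_0(B,\kappa)$, for $T\le T_0$ there is a Lipschitz function $\phi$ with*
$$0\le\phi\le d\,V(\delta)+1,\qquad D_t\phi\ge\kappa c|\nabla\phi|+\frac{|D_ta|}{c^2}\quad\text{a.e.}$$

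*Proof.* Let $\Psi$ be a primitive of $|a'|/(a+\delta)$, and put $g=|D_ta|/c^2=\Psi'(r)|D_tr|$. Glaeser's inequality gives $c\Psi'\le C$.

Let $\gamma$ satisfy (3.1). On each interval given by Lemma 3.1,
$$|D_tr|\le\varsigma D_tr+2c\le\varsigma\dot r+Cc,\qquad\text{so that}\qquad g\le\varsigma\frac d{dt}\Psi(r)+C.$$
Hence $\int_0^t g(t',\gamma(t'))\,dt'\le dV(\delta)+CT\le dV(\delta)+1$.

For a measurable control $\omega$ with $|\omega|\le1$, solve $\dot\gamma=u+\kappa c\,\omega$ backwards from $\gamma(t)=x$, and set
$$\phi(t,x)=\sup_\omega\int_0^tg(t',\gamma(t'))\,dt'.$$
The functions $u,c,g$ are Lipschitz. So these integrals are Lipschitz in $(t,x)$ uniformly in $\omega$, and $\phi$ is Lipschitz. Its Lipschitz constant depends on $\delta$ but will never be used.

Continue a curve forward from $(t,x)$ with a constant control $\omega_0$. By definition of $\phi$, for $t_1>t$,
$$\phi(t_1,\gamma(t_1))\ge\phi(t,x)+\int_t^{t_1}g(t',\gamma(t'))\,dt'.$$
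At a point of differentiability this gives $D_t\phi+\kappa c\,\omega_0\cdot\nabla\phi\ge g$. Minimizing over $|\omega_0|\le1$ concludes the proof. ∎

### 3.3 Time derivative of the energy

Let $P(\xi)=\sum\xi_jP_j$, where the $P_j$ are constant rectangular matrices and the operator norm of $P(\xi)$ is at most $|\xi|$. For vector-valued $W=(w,v)$, put
$$\mathcal L_\delta W=\Big(D_tw+\sum P_j\partial_jv,\ \ D_tv+(a+\delta)\sum P_j^{\mathsf T}\partial_jw\Big)$$
and
$$[W]^2=\int e^{-\phi}\big(c^2|w|^2+|v|^2\big)\,dx.$$

**Lemma 3.3.** *Suppose $a(r)\ge0$ on $[0,T]\times\mathbb T^d$, and let $\phi$ be a weight for $c$. Then*
$$\frac d{dt}[W]\le C(B)\,[W]+[\mathcal L_\delta W]$$
*for all $W\in C([0,T];H^1)$ with $\partial_tW\in L^1(0,T;L^2)$.*

*Proof.* Let $e=c^2|w|^2+|v|^2$ and $\mathcal L_\delta W=(F_1,F_2)$. Then
$$D_te=(D_ta)|w|^2-2c^2\sum\partial_j(w\cdot P_jv)+2c^2w\cdot F_1+2v\cdot F_2.$$
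After an integration by parts,
$$\frac d{dt}[W]^2\le\int e^{-\phi}\Big(-D_t\phi+c|\nabla\phi|+\frac{(D_ta)_+}{c^2}+\frac{|\nabla a|}c+\operatorname{div}u\Big)e\,dx+2[W][\mathcal L_\delta W].$$
Glaeser's inequality in $x$ gives $|\nabla a|\le C(B)\sqrt a$. Now use (3.2). ∎

## 4 Well-posedness in Sobolev spaces

In Sections 4.1–4.3, $U$ is a solution on $[0,T]$, $T\le1$, with $r\in K$ and with the following property for some integer $N$:

**(W)** $a(r)\ge0$, and for each $\delta\in(0,1]$ there is a weight for $(a+\delta)^{1/2}$ bounded by $N\log(1/\delta)+C$.

We set $\ell=2N+3$ and $m_0=3\ell+1$, and assume that $U\in C([0,T];C^{m_0})$ with norm at most $B$. Under the hypotheses of Theorem 1, Lemma 3.2 gives (W) with $N=d\nu$ whenever $T\le T_0(B,1)$.

### 4.1 A linear estimate with finite loss

Let $L_\delta=\mathcal L_\delta-\mathcal B$, where $\mathcal B\in C([0,T];C^{2\ell+1})$ is a matrix. We call $\mathcal B$ *admissible* if the block $\mathcal B_{21}$, which multiplies $w$ in the equation for $v$, satisfies $|\mathcal B_{21}|\le C\sqrt a$.

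**Proposition 4.1.** *Let $\mathcal B$ be admissible. For $W\in C([0,T];H^{\ell+1})\cap C^1([0,T];H^\ell)$,*
$$\|W(t)\|_{L^2}\le C\Big(\|W(0)\|_{H^\ell}+\int_0^t\|L_0W\|_{H^\ell}\,dt'\Big).\tag{4.1}$$

The constant depends on the size of the system and on the bounds for $\mathcal B$, but the loss $\ell$ does not. The proof applies only differential operators inside weighted norms, so it needs no bound on $\nabla\phi$.

*Proof.* It is enough to prove (4.1) for $L_\eta$, uniformly in $0<\eta\le1/2$, and then let $\eta\to0$. Note that $L_\eta$ is symmetrizable.

*Step 1: higher derivatives.* Let $0<\delta\le1/2$, let $c^2=a+\eta+\delta$, and let $\phi$ be the corresponding weight from (W). Define
$$[W]_j^2=\int e^{-\phi}\Big(c^2|\nabla^jw|^2+|\nabla^jv|^2+\sum_{i<j}|\nabla^iW|^2\Big)dx.$$
Then
$$C^{-1}\delta^{(N+1)/2}\|W\|_{H^j}\le[W]_j\le C\|W\|_{H^j}.\tag{4.2}$$

Apply Lemma 3.3 to $\tilde w=\nabla^jw$ and $\tilde v=(\nabla^jv,(\nabla^iW)_{i<j})$, extending the matrices $P$ by zero on the added components. In the differentiated equations for $\tilde v$, the undifferentiated unknown $\tilde w$ occurs only with the coefficients $\nabla a$, $\mathcal B_{21}$ and $c^2$. All three are $O(c)$, and all other coefficients are bounded. So for $j\le2\ell$,
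$$[W(t)]_j\le C\Big([W(0)]_j+\int_0^t[L_{\eta+\delta}W]_j\,dt'\Big).\tag{4.3}$$

Write $L_{\eta+\delta}=L_\eta+\delta\Pi$, where $\Pi W=(0,\sum P_i^{\mathsf T}\partial_iw)$. Since $c^2\ge\delta$,
$$[\delta\Pi W]_j\le C\delta^{1/2}[W]_{j+1}.\tag{4.4}$$

*Step 2: data at one frequency.* Let $F=L_\eta W$, and let $\mathcal D(t)=\|W(0)\|_{H^\ell}+\int_0^t\|F\|_{H^\ell}$. Split $W(0)$ and $F$ into dyadic frequency blocks indexed by $\lambda=2,4,8,\dots$. Let $W_\lambda$ solve the Cauchy problem for $L_\eta$ with the $\lambda$-blocks as datum and source, so that $W=\sum W_\lambda$.

Fix $\lambda$ and take $\delta=\lambda^{-4}$. Let $W^0$ solve the same problem as $W_\lambda$, but for $L_{\eta+\delta}$. Define $W^1,\dots,W^{\ell-1}$ by
$$L_{\eta+\delta}W^{i+1}=\delta\Pi W^i,\qquad W^{i+1}(0)=0.$$
Then $W^i\in C([0,T];H^{2\ell+1-i})$. For $i+j\le2\ell$, estimates (4.3), (4.4) and the frequency localization of the data give
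$$[W^i(t)]_j\le C\lambda^{-2i}\lambda^{i+j-\ell}\,\mathcal D(t).$$
Since $\delta^{-(N+1)/2}=\lambda^{\ell-1}$, (4.2) yields
$$\|W^i(t)\|_{H^j}\le C\lambda^{j-i-1}\mathcal D(t).\tag{4.5}$$
The remainder $R_\lambda=W_\lambda-\sum_{i<\ell}W^i$ vanishes at $t=0$ and satisfies $L_\eta R_\lambda=\delta\Pi W^{\ell-1}$. By (4.5),
$$\|W_\lambda-R_\lambda\|_{L^2}+\|L_\eta R_\lambda\|_{H^\ell}\le C\lambda^{-1}\mathcal D(t).\tag{4.6}$$

*Step 3: summation.* For $\mu>0$, let $\Gamma$ be the best constant in
$$\sup_te^{-\mu t}\|W(t)\|_{L^2}\le\Gamma\Big(\|W(0)\|_{H^\ell}+\int_0^Te^{-\mu t}\|L_\eta W\|_{H^\ell}\,dt\Big),$$
over all solutions with datum in $H^\ell$ and source in $L^1(0,T;H^\ell)$. It is finite because $\eta>0$.

Both $\sup_t e^{-\mu t}\mathcal D(t)$ and $\mu\int_0^T e^{-\mu t}\mathcal D(t)\,dt$ are bounded by the expression in parentheses. Apply the definition of $\Gamma$ to each $R_\lambda$ and sum (4.6) over $\lambda$. This gives $\Gamma\le C+C\Gamma/\mu$, with $C$ independent of $\eta$ and $\mu$. For $\mu=2C$ we obtain $\Gamma\le2C$. The same argument applies on each interval $[0,t]$. ∎

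### 4.2 The tame estimate

**Proposition 4.2.** *If $U$ is smooth and $k\ge m_0$, then $\|U(t)\|_{H^k}\le C(k,B)\|U(0)\|_{H^{k+\ell}}$ on $[0,T]$.*

*Proof.* Let $w=\nabla^kr$ and $v=(\nabla^ku,(\nabla^iU)_{1\le i<k})$. Let $\sum P_j\partial_j$ be the divergence on $\nabla^ku$ and zero on the other components.

Apply $\nabla^i$ to (2.1) for $1\le i\le k$. For $i<k$, place the terms $\operatorname{div}\nabla^iu$ and $a\nabla^{i+1}r$ in $\mathcal BW$. The commutators are sums of monomials
$$G(r)\,\nabla^{j_1}U\cdots\nabla^{j_n}U,\qquad n\ge2,\quad j_1\ge\dots\ge j_n\ge1,\quad j_1+\dots+j_n=i+1,$$
with $G$ smooth.

If $j_1>k-\ell$, place the monomial in $\mathcal BW$, with $\nabla^{j_1}U$ as the unknown. Its coefficient involves at most $\ell$ derivatives of $U$, so it is bounded in $C^{2\ell+1}$. In the equations for $v$, the unknown $w$ appears only with the coefficients $a$ and $a'(r)\nabla r=\nabla a$. Hence $\mathcal B$ is admissible.

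The remaining monomials form $F=L_0W$. After at most $\ell$ further differentiations, they become monomials of total order at most $k+\ell+1$ whose factors all have order at most $k$. Factors of order at most $m_0$ are bounded. If at most one factor has higher order, the $L^2$ norm is at most $C\|U\|_{H^k}$.

If two or more factors have higher order, they are derivatives of $\nabla^{m_0}U$ of total order at most $k+\ell+1-2m_0\le k-m_0$. We then use Moser's inequality
$$\Big\|\prod_{i=1}^n\nabla^{b_i}f\Big\|_{L^2}\le C\|f\|_{L^\infty}^{n-1}\|f\|_{H^{b_1+\dots+b_n}}$$
with $f=\nabla^{m_0}U$, and get the same bound.

Thus $\|F\|_{H^\ell}\le C\|U\|_{H^k}$. We also have $\|\partial_tU\|_{L^2}\le C\|U\|_{H^1}$. Proposition 4.1 and Gronwall's lemma conclude the proof. ∎

### 4.3 The difference of two solutions

**Proposition 4.3.** *Let $\tilde U$ be another solution, not assumed to satisfy (W). Suppose that $U,\tilde U\in C([0,T];H^{m_0+d+1})$. Then*
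$$\|\tilde U(t)-U(t)\|_{L^2}\le C\|\tilde U(0)-U(0)\|_{H^\ell},$$
*where $C$ depends on the norms of the two solutions in this space and on a compact range for $\tilde r$.*

*Proof.* The difference $(w,v)=\tilde U-U$ satisfies
$$D_tw+\operatorname{div}v=-v\cdot\nabla\tilde r,\qquad D_tv+a\nabla w=-v\cdot\nabla\tilde u-w\nabla a-F,$$
where
$$F=\tfrac12a'(r)\nabla(w^2)+w^2\,\nabla\tilde r\int_0^1(1-\vartheta)\,a''(r+\vartheta w)\,d\vartheta.$$
The linear terms are admissible. By the product estimate, Sobolev embedding and interpolation,
$$\|F\|_{H^\ell}\le C\|w\|_{H^d}\|w\|_{H^{\ell+1}}\le C\|w\|_{L^2}\|w\|_{H^{d+\ell+1}}\le C\|w\|_{L^2}.$$
Apply Proposition 4.1 and Gronwall's lemma. ∎

### 4.4 Proof of Theorem 1

Here $N=d\nu$ and $k_0=m_0+d+2$. Mollify $U_0$ at scale $\varepsilon$ with a nonnegative kernel, and let $U^\varepsilon$ be the corresponding smooth solution for the law $a+\varepsilon$. Choose $B=B(M)$ so that all these data have $C^{m_0}$ norm at most $B-1$.

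As long as $t\le T_0(B,1)$, $r^\varepsilon\in K$ and $\|U^\varepsilon\|_{C^{m_0}}\le B$, Lemma 3.2 and Proposition 4.2 bound $U^\varepsilon$ in $H^{k_0}\subset C^{m_0+1}$. The equation then gives
$$\|U^\varepsilon(t)-U^\varepsilon(0)\|_{C^{m_0}}\le C(M)\,t.$$
By continuity, $U^\varepsilon$ exists and obeys these bounds on an interval $[0,T]$ independent of $\varepsilon$.

A subsequence converges in $C([0,T];H^{k_0-1})$ to a solution, and Proposition 4.2 passes to the limit. This gives existence and statement 2. Proposition 4.3 gives uniqueness and statement 3.

For the last assertion, apply Proposition 4.2 starting from a time close to $T^*$. All Sobolev norms stay bounded up to $T^*$, so the existence result extends the solution. ∎

## 5 Well-posedness in Gevrey classes

We prove Theorem 2. Choose $K$ containing the range of $r_0$ in its interior.

### 5.1 The energy

Let $U$ be the smooth solution with datum $U_0$ for the law $a+\varepsilon$. We work on a time interval of length at most $T_0(B,4^{s-1})$ on which $r\in K$ and $\|U\|_{C^2}\le B$. In Sections 5.1–5.3, the constants $C$, $C_1$, $C_2$ depend only on $d,s,p,K$ unless a further dependence is displayed.

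For $k\ge1$, put
$$\delta_k=(k^{2-2s}-\varepsilon)_+,\qquad c_k^2=a+\varepsilon+\delta_k.$$
At frequency $|\xi|=k^s$, this is the regularization used in [CJS, Mo3]. The sequence $c_k$ is nonincreasing, and $k^{1-s}\le c_k\le2^{s-1}c_{2k}$.

For $i\ge0$, let $\phi_i$ be given by Lemma 3.2 with $c=c_{2^{i+1}}$ and $\kappa=4^{s-1}$. It is a weight for $c_k$ whenever $2^{i-1}\le k\le2^{i+1}$. Lemma A.2 gives $\phi_i\le C2^{i/2}$.

Define $\Phi_{2^i}=\phi_i$, and let $\Phi_k$ be affine in $k$ between consecutive powers of two. Then $\Phi_k$ is a weight for $c_k$, and $|\Phi_{k+1}-\Phi_k|\le Ck^{-1/2}$. Hence
$$0\le\Phi_k\le C\sqrt k,\qquad|\Phi_k-\Phi_j|\le C|k-j|^{1/2}.\tag{5.1}$$

Fix any $\bar k\ge2d+3$ with $\delta_{\bar k}=0$. With $R=R_0e^{-\mu t}$ and $R_0\le1$, define
$$e_k^2=\int e^{-\Phi_k}\big(c_k^2|\nabla^kr|^2+|\nabla^ku|^2\big)dx,\qquad X_k=\frac{R^{(k-d-1)_+}}{k!^s}\,e_k,\qquad\mathcal E=\sum_{k=1}^{\bar k}X_k.$$
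Since $U_0\in G^s$, there is $E_0>0$ such that $\mathcal E(0)\le E_0$ for all small $R_0$, uniformly in $\varepsilon$ and $\bar k$.

For $j\geq1$, the Sobolev and Poincaré inequalities give $\|\nabla^jU\|_{L^\infty}\le C\|\nabla^{j+d}U\|_{L^2}$. With (5.1), this yields
$$y_j:=\frac{R^j}{j!^s}\|\nabla^jU\|_{L^\infty}\le Ce^{C\sqrt j}\,R\,\mathcal E\qquad(1\le j\le\bar k-d).\tag{5.2}$$

### 5.2 Estimate of the commutators

We apply Lemma 3.3 to $(\nabla^kr,\nabla^ku)$, for the law $a+\varepsilon$ and $\delta=\delta_k$. The source consists of $(0,\delta_k\nabla^{k+1}r)$ and commutators. The first part contributes at most $CR^{-1}kX_{k+1}$ to $\dot X_k$, and vanishes for $k=\bar k$.

Set $n=k+1$. By the Leibniz and Faà di Bruno formulas, and the bound $|h^{(m)}|\le C^mm!^s$, the commutators are bounded by the sum of the terms
$$n!\,C^m\,m!^{s-1}\prod_{i=1}^m\frac{|\nabla^{j_i}U|}{j_i!}.\tag{5.3}$$
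Here $m\ge2$, all $j_i\ge1$, $\sum j_i=n$ and $j_1=\max j_i$. Write $j=n-j_1$.

For $i\ge2$ we have $j_i\le n/2\le\bar k-d$, so (5.2) applies to these factors. The first factor is estimated in $L^2(e^{-\Phi_k}dx)$. By (5.1) and $c_{j_1}\ge n^{1-s}$, its norm is at most $Ce^{C\sqrt j}n^{s-1}e_{j_1}$.

When $j=1$, the factor $n^{s-1}$ can be dropped. Indeed $\nabla^kr$ then occurs in only two ways. In the first equation, the norm supplies a factor $c_k$. In the second equation, it carries the coefficient $a'(r)=O(c_k)$.

Let $\iota=\min(j,2)$. Using $n!/k!^s=n^sn!^{1-s}$, we find that (5.3) contributes to $\dot X_k$ at most
$$R^{-d-2}C^m\,n^{s}\Big(\frac{m!\,j_1!\cdots j_m!}{n!}\Big)^{s-1}n^{(s-1)(\iota-1)}\,e^{C\sqrt j}\,X_{j_1}\prod_{i\ge2}y_{j_i}.$$
By Lemma A.3, the total power of $n$ is one, and we gain the factor $2^{-(s-1)j/4}$. Since $n\le2j_1j$, the last expression is at most
$$CR^{-d-2}\,j_1X_{j_1}\prod_{i\ge2}\big(C_1\,2^{-(s-1)j_i/8}\,y_{j_i}\big).$$
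Summing over all indices, including $k$, and using (5.2), the total contribution of the commutators is at most
$$CR^{-d-2}\Big(\sum_kkX_k\Big)\sum_{m\ge2}(C_2R\,\mathcal E)^{m-1}.\tag{5.4}$$

### 5.3 Existence

First fix $R_0$ so small that $\mathcal E(0)\le E_0$ and $4C_2R_0E_0\le1$. If $\mathcal E\le2E_0$ and $R\ge R_0/2$, then (5.2) bounds $\|\nabla U\|_{C^1}$ independently of $B$. Next fix $B$ larger than this bound plus $\|U_0\|_{L^\infty}+1$.

As long as $\mathcal E\le2E_0$ and $R\ge R_0/2$, estimate (5.4) gives
$$\dot{\mathcal E}\le-\mu\sum_k(k-d-1)_+X_k+C_*\sum_kkX_k,\qquad C_*=C_*(B,R_0).$$
With $\mu=C_*$ we obtain $\dot{\mathcal E}\le(d+1)C_*\mathcal E$.

By continuity, there is $T>0$, independent of $\varepsilon$ and $\bar k$, such that $U$ exists on $[0,T]$ with $r\in K$, $\|U\|_{C^2}\le B$ and $\mathcal E\le2E_0$. As $\bar k$ is arbitrarily large, (5.2) gives uniform $G^s$ bounds. Along a subsequence $\varepsilon\to0$, the solutions converge to a solution of (2.1) with the same bounds.

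### 5.4 Uniqueness

Let $W=(w,v)=\tilde U-U$ be the difference of two Gevrey solutions with the same datum. Then $\mathcal L_0W=\mathcal BW$, with
$$\mathcal B_{21}=-\nabla\tilde r\int_0^1a'(r+\vartheta w)\,d\vartheta=O(\sqrt a+|w|).$$
For some $A\ge1$, the derivatives of order $j$ of $u$, $a$, $\mathcal B$ and $W$ are bounded by $A^{j+1}j!^s$.

Fix a large integer $n$ and let $\delta=n^{2-2s}$. Lemmas 3.2 and A.2 give a weight $\phi\le C\sqrt n$ on a time interval independent of $n$. Put $e_k=[\nabla^kW]$.

As long as $\|w\|_{L^\infty}\le\sqrt\delta$, we have $\mathcal B_{21}=O(c)$. For $0\le k\le n$, Lemma 3.3 and the Leibniz formula then give
$$\dot e_k\le Cn\,e_k+Cn^{s-1}\sum_{i=1}^kA^{i}n^{i+1}(i+1)!^{s-1}e_{k-i}+n^{1-s}e_{k+1}.$$
Since $(i+1)!\le2^in^{i-1}$, the middle term is at most $Cn\sum_i(2^{s-1}An^s)^ie_{k-i}$.

Let $\mathcal F=\sum_{k\le n}(\Lambda n^s)^{-k}e_k$, with $\Lambda$ a large constant. The Gevrey bound on $e_{n+1}$ gives
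$$\dot{\mathcal F}\le C_\Lambda n\,\mathcal F+Ce^{-2n},\qquad\mathcal F(0)=0.$$
For $t\le1/C_\Lambda$ it follows that $\|W\|_{L^2}\le Cn^{s-1}e^{-n+C\sqrt n}$. By interpolation, $\|w\|_{L^\infty}\le\frac12\sqrt\delta$ for large $n$, so the condition on $w$ persists.

Letting $n\to\infty$ shows that $W=0$ on an interval of fixed length. Iterating proves Theorem 2. ∎

## 6 Sharpness of the logarithmic condition

We prove Theorem 3. In a uniformly expanding flow, the specific volume is an affine function of time. The resonance of [CS] can therefore be built into the pressure law.

### 6.1 A nonlinear resonance

Following [CDS], let
$$b(t)=1-4\beta\sin2t-4\beta^2\sin^4t,\qquad y(t)=e^{\beta(t-\frac12\sin2t)}\sin t,$$
so that $y''+by=0$. The mean of $(b')_+/(2b)$ is $4\beta/\pi+O(\beta^2)$. Fix $\beta\in(0,1/10)$ so small that this mean is less than $3\beta/2$. Then $1/2\le b\le2$.

Consider, for $x\in\mathbb R/2\pi\mathbb Z$,
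$$Y_t=Z_x,\qquad Z_t=b(t+Y)Y_x,\qquad(Y,Z)|_{t=0}=(0,\eta\sin x).\tag{6.1}$$

**Lemma 6.1.** *There is $\eta_0>0$ such that, for all small $\eta>0$, the solution of (6.1) is smooth up to a first time $t_\eta\le\beta^{-1}\log(1/\eta)$ at which $\max_x|(Y_x,Z_x)|=\eta_0$. Up to that time, $|Y|\le2\pi\eta_0$.*

*Proof.* Both unknowns have mean zero. So $|Y|\le2\pi\max|Y_x|$, and the solution stays smooth while $(Y_x,Z_x)$ is bounded. As in [Gr], we compare it with the linear solution
$$(Y^L,Z^L)=\eta\,(y\cos x,\ y'\sin x).$$

Let $\eta_1$ be a small constant. Choose $t^*\in\pi/2+\pi\mathbb N$ with $e^{-\pi\beta}\eta_1\le\eta e^{\beta t^*}\le\eta_1$. We may assume $|(Y_x,Z_x)|\le\eta_1$ on $[0,t^*]$, since otherwise every level in $(\eta,\eta_1]$ is reached earlier.

The difference $(\tilde Y,\tilde Z)=(Y-Y^L,Z-Z^L)$ has zero data and solves
$$\tilde Y_t=\tilde Z_x,\qquad\tilde Z_t=b(t+Y)\tilde Y_x+\big(b(t+Y)-b(t)\big)Y^L_x.$$
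For $E^2=\int\big(b(t+Y)\tilde Y^2+\tilde Z^2\big)dx$, this gives
$$\dot E\le\Big(\frac{(b'(t))_+}{2b(t)}+C\eta_1\Big)E+C\eta^2e^{2\beta t}.$$
For small $\eta_1$, the coefficient of $E$ has mean at most $7\beta/4$. Hence $E\le C\eta^2e^{2\beta t}$, and
$$\|Y(t^*)\|_{L^2}\ge\sqrt\pi\,e^{-\pi\beta}\eta_1-C\eta_1^2\ge\eta_1.$$
The lemma follows with $\eta_0=(2\pi)^{-3/2}\eta_1$. ∎

### 6.2 The pressure law

For planar flows, use the specific volume $\tau=1/\rho$ and the mass coordinate $m$. System (1.1) becomes
$$\tau_t=u_m,\qquad u_t=\alpha(\tau)\tau_m,\qquad\alpha(\tau)=\rho^2p'(\rho).\tag{6.2}$$
Take an increasing sequence $L_k\ge k^2$, and put
$$\delta_k=e^{-L_k},\qquad\tau_k=1+4^{-k},\qquad\omega_k=4^kk^2L_k.$$

Let $\alpha_0:(0,\infty)\to[0,1]$ be smooth, monotone on each side of $1$, and zero only at $1$. We take it equal to $\delta_k$ on $1+4^{-k}[\frac34,2]$, and join these values by rescaled copies of a fixed smooth step function. Let $\chi\in C_c^\infty((\frac34,2))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[\frac78,\frac32]$. Define
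$$\alpha(\tau)=\alpha_0(\tau)\Big(1+\sum_k\chi\big(4^k(\tau-1)\big)\big(b(\omega_k(\tau-\tau_k))-1\big)\Big).$$
Since $\delta_k\omega_k^j\to0$ for every $j$, the function $\alpha$ is smooth. It is positive except at $\tau=1$, and it determines $p$ up to a constant.

The $k$-th summand has total variation $O(k^2L_k)$. Therefore, for small $\delta$,
$$V(\delta)\le C\log(1/\delta)+C\sum_kk^2L_k\min(1,\delta_k/\delta).$$
The terms with $\delta_k<\delta^2$ add up to at most $\sum k^2L_k\sqrt{\delta_k}\le C$. For the others, $L_k\le2\log(1/\delta)$. If $n(\delta)$ is their number, we obtain
$$V(\delta)\le C\big(1+n(\delta)^3\big)\log(1/\delta).$$
Choose $L_k$ growing so fast that $n(\delta)^4\le\Omega(\delta)$ for small $\delta$. This gives the first statement of Theorem 3.

### 6.3 The datum

Put $\lambda_k=\omega_k\delta_k^{-1/2}$ and $\eta_k=\delta_k^k$. Let $(Y,Z)$ solve (6.1) with $\eta=\eta_k$, and set
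$$\tau^{(k)}=\tau_k+t+\omega_k^{-1}Y(\omega_kt,\lambda_km),\qquad u^{(k)}=m+\lambda_k^{-1}Z(\omega_kt,\lambda_km).$$
These functions are smooth up to the time $t_k=t_{\eta_k}/\omega_k\le4^{-k}/(\beta k)$.

For large $k$, the values of $\tau^{(k)}$ stay in the interval where $\alpha(\tau)=\delta_kb(\omega_k(\tau-\tau_k))$. So $(\tau^{(k)},u^{(k)})$ solves (6.2). By Lemma 6.1, at time $t_k$ every $m$-interval of length $2\pi/\lambda_k$ contains a point where
$$|\partial_m\tau^{(k)}|+|\partial_mu^{(k)}-1|\ge\eta_0.\tag{6.3}$$

Let $\zeta\in C_c^\infty((-2,2))$ be nonnegative and equal to $1$ on $[-1,1]$. Put $\zeta_k(m)=\zeta(k^3(m-1/k))$. These functions have disjoint supports for large $k$. Summing over large $k$, define
$$\tau_0=1+\sum4^{-k}\zeta_k,\qquad u_0=m+\sum\zeta_k\,\eta_k\lambda_k^{-1}\sin(\lambda_km).$$
Both are smooth, since $\lambda_k\le\delta_k^{-1}$ for large $k$. Through $x_1=\int_0^m\tau_0$ they define a planar datum for (1.1) near $x=0$, which we extend smoothly to $\mathbb T^d$.

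Suppose there is a $C^1$ solution near $(0,0)$. On a ball of radius $k^{-3}$, whose centre tends to $0$, its datum agrees with that of the planar flow $(\tau^{(k)},u^{(k)})$. That flow has $p'>0$, and its characteristic speeds near the ball are bounded uniformly in $k$. Moreover $t_k+\lambda_k^{-1}=o(k^{-3})$. By classical local uniqueness, the two solutions agree at time $t_k$ over a full period.

By (6.3),
$$|\tau\,\partial_{x_1}\tau|+|\tau\,\partial_{x_1}u_1-1|\ge\eta_0$$
at a sequence of points tending to $(0,0)$. But this continuous function vanishes at $(0,0)$. The contradiction proves Theorem 3. ∎

## 7 Data touching the elliptic zone

We prove Theorem 4. Choose $K$ containing the range of $r_0$ in its interior. Since the zeros of $a$ are simple, $|a'|+|a+\varepsilon|$ is bounded below by a positive constant on $K$ for all small $\varepsilon\ge0$.

### 7.1 Existence and uniqueness

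Let $U$ be the smooth solution for the law $a+\varepsilon$, let $h$ be a primitive of this law, and put $f=a(r)+\varepsilon$. Take $N=1$ in Section 4. We work on a short time interval on which $r\in K$, $\|U\|_{C^{m_0}}\le B$ and $f>0$.

Glaeser's inequality in $x$ gives $|\nabla f|^2\le Cf$. Hence
$$|a'||\nabla r|^2\le C(|a'|+f)\,|a'||\nabla r|^2\le Cf,\qquad\text{so that}\qquad|\nabla^2h(r)|\le Cf.$$

Along the particle path starting at $y$, the Jacobian matrix $G$ of the flow satisfies
$$\ddot G=-\nabla^2h(r)\,G,\qquad G(0)=\mathrm{Id},\qquad\dot G(0)=\nabla u_0(y),$$
and $r=r_0-\log\det G$. Comparing $G$ with $\mathrm{Id}+t\nabla u_0$ gives
$$|f-f^0-\varepsilon|+|\dot f-\dot f^0|\le C\int_0^tf\,dt'.$$

By (2.2), $0\le f^0(t')\le Cf^0(t)$ for $t'\le t$. Gronwall's lemma then yields $\int_0^tf\le Ct\,(f^0(t)+\varepsilon)$. So, for a time independent of $\varepsilon$,
$$f\ge\tfrac12(f^0+\varepsilon)\ge\tfrac\varepsilon2,\qquad D_tf\ge-Cf.\tag{7.1}$$
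It follows that $\phi=\log(1+f/\delta)+C't$ satisfies (3.2) for $c^2=f+\delta$, if $C'$ is large. Thus (W) holds with $N=1$.

The argument of Section 4.4 now applies, without mollification, and (7.1) keeps $f$ positive. We obtain a smooth solution with $a\ge0$ and $D_ta\ge-Ca$. This solution also satisfies (W), so Proposition 4.3 gives uniqueness.

### 7.2 The one-dimensional criterion

Let $d=1$, and take any smooth solution with $f=a(r)\ge0$. Along particle paths,
$$\dot f=-a'u_x,\qquad\ddot f=(a''+a')u_x^2+a'f\,r_{xx}+f_x^2.$$
We have $f_x^2\le Cf$ and $u_x^2\le C(|a'|+|f|)|u_x|$. Hence
$$|\ddot f|\le C(|f|+|\dot f|).\tag{7.2}$$
The same inequality holds for $f^0$, for which the last two terms in $\ddot f$ are absent. Both functions have initial value $p'(\rho_0)$ and initial slope $-\rho_0p''(\rho_0)\partial_xu_0$. So (2.3) says that $\dot f(0)\ge-Cf(0)$, and in particular (2.2) implies (2.3).

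By (7.2), for a small fixed $t_0$,
$$0\le f(t_0)\le f(0)+t_0\dot f(0)+Ct_0^2\big(f(0)+|\dot f(0)|\big).$$
This forces $\dot f(0)\ge-Cf(0)$. So (2.3) is necessary.

Conversely, assume (2.3). By (7.2) for $f^0$, for small $t$,
$$\dot f^0(t)\ge\dot f^0(0)-Ct\big(f^0(0)+|\dot f^0(0)|\big)\ge-C'f^0(0).$$
Hence $f^0(t)\ge\frac12f^0(0)$ for small $t$, and (2.2) follows. ∎

## Appendix: three lemmas of real analysis

**Lemma A.1 (Glaeser [Gl]).** *A nonnegative $f\in C^2(\mathbb T^d)$ satisfies $|\nabla f|^2\le2\|\nabla^2f\|_{L^\infty}f$. If $a\ge0$ is smooth on a neighbourhood of $K$, then $|a'|^2\le Ca$ on $K$.*

**Lemma A.2.** *Under Assumption 2.1, for every $\sigma>0$ one has $V(\delta)\le C_\sigma\delta^{-\sigma}$ for $0<\delta\le1$.*

*Proof.* By [CJS, Lemma 1], if $a\ge0$ is of class $C^n$ on $K$, then $a^{1/n}$ is absolutely continuous. Since $a+\delta\ge a^{1-1/n}\delta^{1/n}$, we have
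$$V(\delta)\le n\,\delta^{-1/n}\int_K|(a^{1/n})'|\,dr.$$
Take $n\ge1/\sigma$. ∎

**Lemma A.3.** *Let $m\ge2$, and let $j_1,\dots,j_m$ be positive integers with sum $n$ and maximum $j_1$. Put $j=n-j_1$ and $\iota=\min(j,2)$. Then, with an absolute constant $C$,*
$$\frac{m!\,j_1!\cdots j_m!}{n!}\le C\,2^m\,2^{-j/4}\,n^{-\iota}.$$

*Proof.* We may assume $n\ge6$. Split the indices into two groups. If $j_1\ge n/3$, let the first group consist of $j_1$ alone. Otherwise, add terms to the first group until its sum first reaches $n/3$.

Let $i\le n/2$ be the smaller of the two sums. In both cases $i\ge\min(j,n/3)$, so $i\ge j/3$ and $i\ge\iota$.

A multinomial coefficient with $m'$ positive parts is at least $m'!$. Applying this to each group bounds the left side by $2^m\binom ni^{-1}$. Finally,
$$\binom ni^{-1}\le\Big(\frac in\Big)^i\le4i^2\,2^{-i}n^{-\iota}\le C\,2^{-3i/4}n^{-\iota}.\qquad∎$$
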